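# Dirac's conjecture and the equivalence of the reduced covariant and canonical phase spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margalef-Bentabol and Villaseñor showed that the covariant presymplectic form of a local action is the pull-back of the canonical one. We prove that the two formalisms also agree after reduction. For a theory of any order and gauge structure, linearized at an analytic solution, we assume only that the initial surface is non-characteristic in a gauge-independent sense. Then Dirac's algorithm terminates, the first-class constraints generate exactly the Noether gauge symmetries, and the reduced phase spaces are isomorphic. We determine the kernel of the presymplectic form. We also show that Dirac's count of degrees of freedom is at most Einstein's covariant count, decide when they are equal, and prove that the covariant count is always an integer. For nonlinear Lorentz-invariant rational Lagrangians, the hypothesis holds automatically at generic points of every reduced branch of solutions. In particular, these branches have no half degrees of freedom.

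## 1. Introduction

The theorem of [MV] compares two degenerate forms, but the physical phase spaces are quotients. The covariant one consists of solutions modulo gauge symmetries of the action. The canonical one consists of the data that survive Dirac's algorithm, modulo the flows of the first-class constraints. Their equivalence, which the review [RS] describes as expected, depends on four questions.

1. Does Dirac's algorithm stop, and do the surviving data come from solutions?
2. Does every first-class constraint generate a gauge symmetry of the action? This is Dirac's conjecture [Di].
3. Is every null direction of the presymplectic form a gauge symmetry?
4. Does Dirac's count of degrees of freedom have a meaning independent of the slicing?

**Previous results.** Gauge symmetries give null directions [LW]. Dirac's conjecture is known for finite-dimensional systems under regularity assumptions [HTZ, GHP], and the reduced spaces are compared for regular theories in [BHS]. In field theory these methods require inverting matrices of spatial differential operators, and the standard algorithm can fail [ST, DHZ]. The rigorous results of [Kh, BMS] assume a hyperbolic gauge fixing or a Green's homotopy.

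Einstein's count is studied by formal PDE theory in [ST, He]. For constant coefficients, [LP] identifies it with the multiplicity of an Ext module. Crisostomi, Klein and Roest [CKR] excluded half degrees of freedom for a class of Lorentz-invariant scalar theories without gauge symmetry, and expected the same more generally. A heuristic argument that also assumes parity appears in [dR].

**What is new.** Theorems A–D answer the four questions with no assumption on the order of the action or on the constraint algebra. No gauge fixing is assumed; we prove that a substitute exists (Proposition 1).

Theorems A–C concern linearizations, that is, tangent spaces to the phase spaces. Theorem D is nonlinear and allows smooth backgrounds. Like Dirac's algorithm, it is formal in time. We do not construct manifold structures on the nonlinear quotients. Fields are real and bosonic, and spacetime has dimension $n\ge2$.

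The D-module methods come from Kashiwara [Ka], and the reading of torsion elements as gauge-invariant quantities from Pommaret [Po]. Cutting off a solution in time is standard in work on the Peierls bracket [Kh].

## 2. Statements

### 2.1 The linearized theory

Let $\Sigma$ be a compact connected real-analytic $(n-1)$-manifold with an analytic density. It may have an analytic boundary, in which case we view it inside a larger manifold. Let $X$ be $\{0\}\times\Sigma$, or a slab $[t_0,t_1]\times\Sigma$ containing it. Write $\mathcal A$ and $D$ for the rings of germs along $X$ of analytic functions and analytic differential operators on spacetime. A star denotes the formal adjoint.

Fields take values in $\mathbb R^m$. A nontrivial bundle can be made trivial by adding auxiliary fields with Lagrangian $|\cdot|^2$.

Up to spatial divergences, the second variation of an analytic local action at an analytic solution has Lagrangian
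$$\tfrac12\sum_{a,b=0}^{\kappa}\partial_t^a\psi\cdot L_{ab}\,\partial_t^b\psi ,$$
where the operators $L_{ab}=L_{ba}^*$ contain only spatial derivatives. The field operator and the Ostrogradsky variables ($0\le\mu<\kappa$) are
$$P=\sum_{a,b}(-\partial_t)^aL_{ab}\partial_t^b=P^*,\qquad q_\mu=\partial_t^\mu,\qquad p_\mu=\sum_{a>\mu}\sum_b(-\partial_t)^{a-1-\mu}L_{ab}\partial_t^b .$$
Collect $(q,p)$ into a $2N\times m$ matrix $\Lambda$, with $N=\kappa m$. The Legendre map is $\lambda\psi=\Lambda\psi|_{t=0}$. With $J(q,p)=(-p,q)$, put
$$\omega(z,z')=\int_\Sigma Jz\cdot z',\qquad \Omega(\psi,\varphi)=\omega(\lambda\psi,\lambda\varphi).$$
By [MV], $\Omega$ is the bulk part of the covariant presymplectic form.

The ring $D$ is Noetherian (§3). Choose an $m\times g$ matrix $R$ whose columns generate $\{r\in D^m:Pr=0\}$. The transformations $\delta\psi=R\epsilon$ are the Noether gauge symmetries.

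Define left $D$-modules
$$T^i=\operatorname{Ext}^i_D(D^m/PD^m,D),\qquad i\ge1 .$$
In particular,
$$T:=T^1=\{o\in D^{1\times m}:oR=0\}/D^{1\times m}P$$
consists of the local gauge-invariant quantities modulo the field equations.

Filter $D$ by order, write $\sigma$ for the principal symbol, and give the $T^i$ good filtrations. Let $\mathfrak a\subset\operatorname{gr}D$ be the radical of the annihilator of $\bigoplus_i\operatorname{gr}T^i$. This ideal of symbols is never zero (§3).

**Definition.** The slicing is *non-characteristic* if $\mathfrak a$ contains a homogeneous $h$ with $h(x,dt)\ne0$ for all $x\in X$.

By compactness and sums of squares, this says that no $(x,dt)$ is a common zero of $\mathfrak a$. For a single equation it is the classical notion.

We use four classes of fields $\mathcal J$, with data spaces $\mathcal J_0=\mathcal J|_{t=0}$.

- **(S)** $\mathcal J=C^\infty(\Sigma)[[t]]$.
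- **(S$_c$)** The series in (S) with compact support in the interior of $\Sigma$.
- **(A)** $\mathcal J=\mathcal A$, with $\partial\Sigma=\emptyset$.
- **(H)** $\mathcal J=\mathcal A$, with $\partial\Sigma=\emptyset$ and $X$ a slab. Here we also require $h$ to be hyperbolic near $X$: for real $\xi$, all roots $\tau$ of $h(x,\xi+\tau\,dt)$ are real.

In the first three cases $X=\{0\}\times\Sigma$. Classes (A) and (H) consist of actual fields, near $\Sigma$ and on the whole slab respectively. Put
$$\mathrm{Sol}=\{\psi\in\mathcal J^m:P\psi=0\},\qquad \mathrm{Gau}=R\mathcal J^g,$$
$$C_k=\{\lambda\psi:\psi\in\mathcal J^m,\ P\psi=O(t^k)\},\qquad C=\bigcap_kC_k .$$
Thus $C_0$ is the primary constraint set, and each step demands consistency to one more order in time. This is Dirac's algorithm, in a form that needs no inversion of spatial operators.

For $z\in\mathcal J_0^{2N}$, the functional $\omega(z,\cdot)$ has Hamiltonian vector field $z$. It is a *constraint* if its vanishing follows from the field equations and finitely many of their time derivatives. This means that there are finitely many $u_i\in\mathcal J_0^m$ with
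$$\omega(z,\lambda\varphi)=\sum_i\int_\Sigma u_i\cdot\partial_t^iP\varphi\tag{1}$$
for all smooth $\varphi$ supported away from $\partial\Sigma$. A constraint is *first class* if its vector field is tangent to the final constraint set, that is, if $z\in C$. Let $\mathrm{FC}$ be the space of these $z$.

Finally, let $\theta(t)$ be the Heaviside function and $\mathcal B=\bigoplus_{i\ge0}\mathcal J_0\,\delta^{(i)}(t)$. Elements of $\mathcal B^m$ are linear observables supported on $\Sigma$.

**Theorem A.** *For a non-characteristic slicing, the following hold in each of the four classes.*

1. *(Termination.) For some finite $k_0$, $C_{k_0}=C=\lambda(\mathrm{Sol})$.*
2. *(Dirac's conjecture.) A solution $\psi$ lies in $\mathrm{Gau}$ if and only if $\lambda\psi\in\mathrm{FC}$. In particular, $\mathrm{FC}=\lambda(\mathrm{Gau})$.*
3. *(Equivalence.) The Legendre map induces an isomorphism $\mathrm{Sol}/\mathrm{Gau}\cong C/\mathrm{FC}$. If $\Sigma$ is closed, or in class* (S$_c$)*, the forms $\Omega$ and $\omega$ descend and correspond.*
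4. *(Peierls's rule.) The map $\psi\mapsto P(\theta\psi)$, which represents $\Omega(\psi,\cdot)$, induces an isomorphism*
$$\mathrm{Sol}/\mathrm{Gau}\cong\{j\in\mathcal B^m:R^*j=0\}/P\mathcal B^m .$$
*Its inverse sends $j$ to the future part of a retarded solution of $Pu=j$.*

### 2.2 Null directions

Let $\mathcal J$ be of class (S), (A) or (H). The *test class* $\mathcal J'$ is (S$_c$) in the first case and $\mathcal J$ otherwise. Primes refer to the test class. Let $\overline{\mathrm{Gau}}$ be the closure of $\mathrm{Gau}$ in the weak topology defined by $\mathcal B'^m$.

The gauge symmetry has *finite type* if $T^i$ is finitely generated over $\mathcal A$ for all $i\ge2$. For irreducible gauge symmetries, this says that $R\epsilon=0$ is an equation of finite type. Killing's equation and the equation for covariantly constant Yang–Mills parameters are examples.

**Theorem B.** *For a non-characteristic slicing,*
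$$\{\psi\in\mathrm{Sol}:\Omega(\psi,\mathrm{Sol}')=0\}=\overline{\mathrm{Gau}} .$$
*If the gauge symmetry has finite type, then $\overline{\mathrm{Gau}}=\mathrm{Gau}$. If also $\partial\Sigma=\emptyset$, both reduced phase spaces are therefore weakly symplectic.*

The boundary conditions and boundary terms of [MV] do not affect fields of class (S$_c$). Hence, for every boundary Lagrangian, each null vector of the full form on formal solutions lies in $\overline{\mathrm{Gau}}$.

**Corollary.** *Suppose that spacetime is Lorentzian of constant curvature, the slices are spacelike, and $P$ is invariant under local Killing fields. Then the non-characteristic, hyperbolicity and finite type conditions all hold, for any field content and derivative order.*

### 2.3 Degrees of freedom

Counting is local, so we now take coefficients in a field. Let $K\supset\mathbb R$ be a field with $n$ commuting $\mathbb R$-linear derivations, such as the meromorphic functions on a connected chart. Let $D=K[\partial_t,\partial_1,\dots,\partial_{n-1}]$, and define $P,\Lambda,R,T^i,\mathfrak a$ as before. Let $D_x\subset D$ be the ring of spatial operators and $F$ its skew field of fractions.

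A local constraint is a row $c\in D_x^{1\times2N}$ with $c\Lambda\in D^{1\times m}P$. Stack a maximal $F$-independent family of constraints into a matrix $\mathbf c$. Let $n_2$ be the $F$-rank of their Poisson bracket matrix $\mathbf cJ\mathbf c^*$, and let $n_1+n_2$ be the number of rows. Dirac's count is
$$\nu_{\rm can}=2N-2n_1-n_2 .$$
Taking ranks over $F$ allows reducible constraints and brackets that contain derivatives.

Einstein's count $\nu_{\rm cov}$ measures the number of independent gauge-invariant Taylor coefficients. If $T_k\subset T$ consists of the classes of operators of order at most $k$, then
$$\dim_KT_k=\nu_{\rm cov}\,\frac{k^{n-1}}{(n-1)!}+O(k^{n-2}).$$
This does not involve a slicing. Both counts are phase-space dimensions, twice the number of degrees of freedom.

Define $\chi=\prod_ff^{\ell_f}\in K[\xi]$, where $f$ runs over irreducible polynomials up to scalars and $\ell_f$ is the length of $(\operatorname{gr}T)_{(f)}$. This polynomial is homogeneous.

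**Theorem C.** *For every theory and every slicing, $\nu_{\rm can}\le\nu_{\rm cov}=\deg\chi$. Equality holds if and only if $\chi(dt)\ne0$ in $K$. The number $\nu_{\rm cov}$ is always even.*

So an odd Dirac count, or a count that drops in a preferred slicing, always means that the slicing is characteristic.

### 2.4 Nonlinear theories

Let $\mathcal O=\mathbb R[\partial^\alpha\phi^a][1/w]$ be the ring of differential polynomials on $\mathbb R^n$, with one nonzero element $w$ inverted. Take a Lagrangian $L\in\mathcal O$; gravity in vielbein variables is an example. Let $E$ denote its Euler–Lagrange expressions and $\mathcal I$ the differential ideal they generate.

A *branch* is a minimal prime $\mathfrak p$ over $\mathcal I$. There are finitely many, and they are differential ideals [Ko]. A branch is *reduced* if $\mathcal I\mathcal O_{\mathfrak p}=\mathfrak p\mathcal O_{\mathfrak p}$. This excludes branches cut out by equations such as $z^2=0$.

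Let $K$ be the residue field of $\mathfrak p$. The *nonlinear constraints* are the spatial differential polynomials in $(q,p)$ that vanish in $K$. Their Dirac count is formed from their linearizations as in §2.3.

The theory is *Lorentz invariant* if the connected Lorentz group acts linearly on the fields, preserves $w$, and preserves $L$ up to a divergence.

**Theorem D.** *For each reduced branch there is a proper real algebraic cone $Z$ of covectors, containing no timelike covector if the theory is Lorentz invariant, such that the following holds.*

*Let $t$ be a linear time function with $dt\notin Z$. There are $\Delta\in\mathcal O\setminus\mathfrak p$, an integer $k_0$, and an operator $R$ with coefficients in $\mathcal O[1/\Delta]$ satisfying the exact Noether identity $R^*E=0$, with the properties below. For an open set $\Sigma\subset\mathbb R^{n-1}$, call $\phi\in C^\infty(\Sigma)[[t]]^m$ generic if $w$ and $\Delta$ vanish nowhere at $t=0$.*

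1. *A generic $\phi$ with $E[\phi]=O(t^{k_0})$ has the same canonical data as a generic formal solution.*
2. *At every generic solution, Theorem A holds in classes* (S) *and* (S$_c$) *with $R=R[\phi]$. In particular, first-class nonlinear constraints generate Noether symmetries of the nonlinear action.*
3. *Two generic solutions whose difference is $O(t^{k_0})$ are joined by a path of solutions satisfying $\partial_\tau\phi_\tau=R[\phi_\tau]\epsilon_\tau$.*
4. *The nonlinear Dirac count equals $\nu_{\rm cov}$, and hence is even.*

## 3. A substitute for gauge fixing

The ring $\mathcal A$ is Noetherian [Fr] and is a regular domain of dimension $n$. By Cartan's Theorems A and B, its finitely generated modules correspond to coherent sheaves near $X$. Thus, in both §2.1 and §2.3, $\operatorname{gr}D$ is a commutative regular Noetherian domain of finite dimension. We use these standard consequences [HTT, Appendix D].

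- $D$ is a left and right Noetherian domain of finite global dimension.
- For a finitely generated module $Y$, the support of $\operatorname{gr}Y$ and its generic multiplicities do not depend on the good filtration. The support of a submodule is contained in that of $Y$.
- The support of $\operatorname{gr}\operatorname{Ext}^i_D(Y,D)$ has codimension at least $i$.

The last fact gives $\mathfrak a\ne0$. Fix a nonzero homogeneous $h\in\mathfrak a$, and set
$$S=\{Q\in D:\sigma(Q)=\pm h^k\text{ for some }k\ge0\}.$$

**Proposition 1.** *The set $S$ is a two-sided Ore set. Over the localization $D_S$ there are matrices $G,H$ with*
$$1=GP+RH,\qquad 1=PG^*+H^*R^*.\tag{2}$$

*Proof.* Suppose that $h$ vanishes on the support of $\operatorname{gr}Y$, and let $y\in Y$. Then $h$ vanishes on the support of $\operatorname{gr}(D/\operatorname{Ann}y)$. So some power of $h$ is the symbol of an element of $\operatorname{Ann}y$. That is, an element of $S$ kills $y$.

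Applying this to $Y=D/DQ$ with $Q\in S$ gives the left Ore condition. Since $S^*=S$, the right condition holds too, and $*$ extends to $D_S$. Applying it to $T^i$ gives $D_S\otimes_DT^i=0$.

By flatness, $M=D_S^m/PD_S^m$ satisfies $\operatorname{Ext}^i(M,D_S)=0$ for all $i\ge1$. Its projective dimension $d$ is finite. If $d\ge1$, then $\operatorname{Ext}^d(M,D_S)\neq0$. Hence $M$ is projective.

The image of $P$ is therefore a projective direct summand, so $PGP=P$ for some $G$. The columns of $1-GP$ lie in $\ker P$, which equals $RD_S^g$ by flatness. This proves the first identity. The second is its adjoint. ∎

Now assume the slicing is non-characteristic, and take $h$ as in the definition. We let (2) act on retarded fields,
$$\mathcal N=\theta\mathcal J\oplus\mathcal B .$$
The usual rules for distributions make $\mathcal N$ a $D$-module. The map $\rho(\theta\psi+b)=\psi$ is $D$-linear and onto $\mathcal J$, with kernel $\mathcal B$. For $l\ge0$, put
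$$\mathcal N_l=\theta\,t^l\mathcal J,\qquad \mathcal N_{-l}=\theta\mathcal J\oplus\bigoplus_{i<l}\mathcal J_0\delta^{(i)} .$$

**Lemma 2.** *Every $Q\in S$ is bijective on $\mathcal N$, and $Q^{-1}\mathcal N_l\subset\mathcal N_l$ for all $l\in\mathbb Z$.*

*Proof.* Let $k$ be the order of $Q$. Then $Q=a\partial_t^k+\sum_{i<k}Q_i\partial_t^i$, where $a$ vanishes nowhere and the $Q_i$ are spatial. Spatial operators preserve the filtration, and $\partial_t$ induces bijections $\mathcal N_l/\mathcal N_{l+1}\to\mathcal N_{l-1}/\mathcal N_l$. So $Q$ induces bijections of graded pieces, lowering the index by $k$.

Since $\bigcap_l\mathcal N_l=0$, the operator $Q$ is injective, and $Qu\in\mathcal N_l$ implies $u\in\mathcal N_{l+k}$. After finitely many corrections, surjectivity reduces to solving $Qu=\theta f$. Take $u=\theta v$, where $Qv=f$ and $v$ has zero Cauchy data.

Such a $v$ exists in each class. In (S) and (S$_c$), its Taylor coefficients are given by a recursion that preserves supports. In (A), use the Cauchy–Kovalevskaya theorem. In (H), use the Bony–Schapira theorem: the analytic Cauchy problem for a scalar operator with hyperbolic principal symbol is solvable on the whole slab, whatever the multiplicities of the characteristics ([BS]; see also [KS, §§2.7, 11.5]). ∎

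Thus $\mathcal N$ is a $D_S$-module, and each element of $D_S$ lowers the filtration index by a bounded amount. From (2) and $PR=0$ we obtain, on $\mathcal N^m$,
$$\ker P=R\mathcal N^g,\qquad \ker R^*=P\mathcal N^m .\tag{3}$$

## 4. Proof of Theorem A

Let $d$ be a derivation from $D$ to a bimodule that kills spatial operators, and write $\delta=d\partial_t$. Then $d(\partial_t^b)=\sum_{\mu<b}\partial_t^{b-1-\mu}\,\delta\,\partial_t^\mu$. Substituting in the formula for $P$ gives
$$dP=\sum_\mu(p_\mu^*\,\delta\,q_\mu-q_\mu^*\,\delta\,p_\mu)=\Lambda^*\delta J\Lambda.\tag{4}$$
For $d=[\,\cdot\,,\theta]$ this is Green's identity
$$P(\theta\psi)-\theta P\psi=\Lambda^*(\delta\,J\lambda\psi).\tag{5}$$
So for a solution $\psi$, the observable $P(\theta\psi)$ represents $\Omega(\psi,\cdot)$. Also, condition (1) says exactly that $\Lambda^*(\delta Jz)\in P\mathcal B^m$.

*Part 1.* Let $s$ bound the orders of $R$ and $\Lambda$ and the filtration loss of $G^*$. Suppose that $P\psi=O(t^k)$ with $k>2s$.

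The element $R^*(\theta P\psi)$ lies in $\mathcal N_0^g$, and its image under $\rho$ is $R^*P\psi=0$. It therefore vanishes. By (2),
$$\theta P\psi=Pu,\qquad u=G^*(\theta P\psi)\in\mathcal N_{k-s}^m .$$
Hence $\psi-\rho u$ is a solution. It has the same canonical data as $\psi$, because $k-s>s$. This gives $C_k\subset\lambda(\mathrm{Sol})\subset C\subset C_k$.

*Part 2.* For $\psi\in\mathrm{Sol}$, equations (5) and (3) give
$$\lambda\psi\in\mathrm{FC}\iff P(\theta\psi)\in P\mathcal B^m\iff\theta\psi\in\mathcal B^m+R\mathcal N^g\iff\psi\in R\mathcal J^g .$$
Every element of $\mathrm{FC}$ has the form $\lambda\psi$ with $\psi\in\mathrm{Sol}$, by Part 1.

*Part 3.* Part 1 gives surjectivity and Part 2 gives injectivity. When integration by parts has no boundary term, $P\mathcal B^m$ pairs to zero with solutions. So both forms descend.

*Part 4.* For a solution $\psi$, the element $P(\theta\psi)$ lies in $\mathcal B^m$ and is killed by $R^*$. The chain of equivalences above shows that the induced map is well defined and injective.

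Now let $j\in\mathcal B^m$ with $R^*j=0$. By (3), $j=P(\theta\psi+b)$ for some $\psi\in\mathcal J^m$ and $b\in\mathcal B^m$. Applying $\rho$ gives $P\psi=0$. Thus $j\equiv P(\theta\psi)$ modulo $P\mathcal B^m$. ∎

## 5. Proof of Theorem B and its corollary

Solutions annihilate $P\mathcal B'^m$. By Theorem A(4) in the test class, a solution $\psi$ satisfies $\Omega(\psi,\mathrm{Sol}')=0$ exactly when it annihilates
$$\{j\in\mathcal B'^m:R^*j=0\}.$$
This space is the annihilator of $\mathrm{Gau}$, and $\mathrm{Sol}$ is weakly closed. The bipolar theorem gives the first assertion.

Now assume finite type. Let $\mathcal W=\operatorname{Hom}_{\mathbb R}(\mathcal B',\mathbb R)$ be the algebraic dual, on which $D$ acts through adjoints. The pairing gives a $D$-linear injection $\iota:\mathcal J\to\mathcal W$. If $\psi\in\overline{\mathrm{Gau}}$, then $\iota\psi$ vanishes on $\ker R^*$ and so factors through $R^*$. Hence
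$$\iota\psi\in R\mathcal W^g.\tag{6}$$
We must replace $\mathcal W$ by $\mathcal J$ here.

**Claim.** If a left $D$-module $Y$ is finitely generated over $\mathcal A$, then $\iota$ induces isomorphisms $\operatorname{Ext}_D^i(Y,\mathcal J)\cong\operatorname{Ext}_D^i(Y,\mathcal W)$.

Such a $Y$ is the module of sections of a flat bundle. Let $V$ be the dual flat bundle. By the Spencer resolution, $\operatorname{Ext}_D^\bullet(Y,\mathcal U)$ is computed by the de Rham complex of $V$ with coefficients in $\mathcal U$.

Trivialize $V$ along $t$ by parallel transport. The operator $\partial_t$ is surjective on both $\mathcal J$ and $\mathcal W$. Its kernels are $\mathcal J_0$ and the algebraic dual of $\mathcal J_0'$. The two complexes therefore reduce to de Rham complexes on $\Sigma$, and $\iota$ induces the integration map
$$H^i(\Sigma;V)\longrightarrow H_c^{n-1-i}(\operatorname{int}\Sigma;V^*\otimes\mathrm{or})^* .$$
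This is an isomorphism by Poincaré duality. In the analytic classes we also use that analytic forms compute de Rham cohomology, by Cartan's Theorem B. The claim follows.

Take a finite resolution of $D^m/PD^m$ by finitely generated projective right modules,
$$\cdots\to W_2=D^g\xrightarrow{R}W_1=D^m\xrightarrow{P}W_0=D^m .$$
In the dual complex, replace $W_0^\vee$ by a free resolution of $\ker(W_1^\vee\to W_2^\vee)$. The result is a bounded-above complex $\mathcal K$ of projective left modules. Its only cohomology modules are the $T^i$ with $i\ge2$. For a left module $\mathcal U$, the complex $\operatorname{Hom}_D(\mathcal K,\mathcal U)$ has the form
$$\cdots\to\mathcal U^g\xrightarrow{R}\mathcal U^m\xrightarrow{O}\mathcal U^l\to\cdots .$$

By the claim and the hypercohomology spectral sequence, $\iota$ induces a quasi-isomorphism between these complexes for $\mathcal J$ and $\mathcal W$. By (6), $O\psi=0$ and the class of $\psi$ maps to zero. Therefore $\psi\in R\mathcal J^g$. ∎

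*Proof of the corollary.* The support of $\operatorname{gr}T^i$ defines the complex characteristic variety of the corresponding Ext sheaf. This variety is invariant under dilations and complexified Killing fields. Their local orbits are open off the null cone, and relatively open in the null cone minus the zero section.

An invariant analytic set of codimension at least one therefore lies in the null cone. One of codimension at least two lies in the zero section. By the codimension bound in §3, the Nullstellensatz and compactness, $\mathfrak a$ contains the symbol of the wave operator. Likewise, for $i\ge2$, all symbols of sufficiently high degree kill $\operatorname{gr}T^i$. So $T^i$ is finitely generated over $\mathcal A$. ∎

## 6. Proof of Theorem C

Over the skew field of fractions of $D$, a rank count shows that the rows annihilating $R$ are exactly the combinations of rows of $P$. Hence $T$ is the torsion submodule of $D^{1\times m}/D^{1\times m}P$.

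Let $A=F[\partial_t]$, the localization of $D$ at $D_x\setminus\{0\}$. Then $F\otimes_{D_x}T$ is the torsion submodule of $M=A^{1\times m}/A^{1\times m}P$.

The ring $A$ is left and right Euclidean. By [Ja, Ch. 3], there are $U,V\in GL_m(A)$ with
$$UPV=\operatorname{diag}(a_1,\dots,a_r,0,\dots,0),\tag{7}$$
where $a_i$ is monic of degree $k_i$ in $\partial_t$. Put
$$\nu=\dim_F(F\otimes T)=\sum_ik_i .$$

### Step 1: $\nu_{\rm can}=\nu$

Let $d:A\to A\otimes_FA$ be the derivation with $dF=0$ and $d\partial_t=1\otimes1$. The matrix $dP$ defines a tensor
$$\beta\in(A^m/PA^m)\otimes_FM .$$
We compute its rank over $F$ in two ways.

First, in $d(UPV)=(dU)PV+U(dP)V+UP\,dV$, the outer terms vanish in the quotients associated with $UPV$. So we may replace $P$ by (7). The tensor $da_i$ equals $\sum_{j+l=k_i-1}\partial_t^j\otimes\partial_t^l$ plus terms of smaller total degree. In the bases $1,\dots,\partial_t^{k_i-1}$, its matrix is anti-triangular with ones on the antidiagonal. Thus $\operatorname{rank}\beta=\nu$.

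Second, (4) gives $dP=\Lambda^*J\otimes\Lambda$. The classes of the rows of $\Lambda$ span an $F$-subspace of $M$ of dimension $\ell=2N-n_1-n_2$. Let $y$ be a column listing a basis, and write $\Lambda\equiv By$. The columns of $B$ form a basis of $\ker\mathbf c$. Since $P=P^*$, the entries of $y^*$ are independent in $A^m/PA^m$. Hence
$$\operatorname{rank}\beta=\operatorname{rank}B^*JB .$$
We have $\ker B^*=\operatorname{im}\mathbf c^*$ and $J^{-1}=-J$, so
$$\ker B^*JB\cong\{v:\mathbf cv=0,\ Jv\in\operatorname{im}\mathbf c^*\}\cong\ker\mathbf cJ\mathbf c^* .$$
This space has dimension $n_1$. Thus $\operatorname{rank}\beta=\ell-n_1=\nu_{\rm can}$.

### Step 2: comparison with $\nu_{\rm cov}$

Write $\xi=(\xi_0,\xi')$, with $\xi_0=\sigma(\partial_t)$. Take a graded prime filtration of the torsion module $\operatorname{gr}T$. A factor $K[\xi]/(f)$ contributes $\deg f$ to $\nu_{\rm cov}$, and $\deg_{\xi_0}f$ to the rank over $K[\xi']$. Primes of height at least two contribute to neither. So
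$$\nu_{\rm cov}=\deg\chi,\qquad\operatorname{rank}_{K[\xi']}\operatorname{gr}T=\deg_{\xi_0}\chi .$$

Homogeneous elements of $\operatorname{gr}T$ that are independent over $K[\xi']$ lift to elements independent over $D_x$. Thus $\deg_{\xi_0}\chi\le\nu$.

Choose a free $D_x$-submodule $Y=\bigoplus_{i=1}^\nu D_xu_i\subset T$, and shift the filtration so that $u_i\in T_0$. Let $Y_k$ consist of the combinations with coefficients of order at most $k$. Then $Y_k\subset T_k$ and $\dim_KY_k=\nu\binom{k+n-1}{n-1}$. Therefore
$$\deg_{\xi_0}\chi\le\nu\le\deg\chi .$$
If $\chi(dt)\neq0$, the two ends agree.

Conversely, suppose that $\nu=\deg\chi$. Then $\dim T_k/Y_k\le\gamma k^{n-2}$ for some constant $\gamma$ and all large $k$. Let $v\in Y\cap T_k$ have exact order $k+l$ in $Y$, with $l>0$. For $a\in D_x$ of order at most $j$ we have $av\in T_{k+j}$, while $av\in Y_{k+j}$ only if $\operatorname{ord}a\le j-l$. Hence, as $j\to\infty$,
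$$\dim T_{k+j}/Y_{k+j}\ge\binom{j+n-1}{n-1}-\binom{j-l+n-1}{n-1}\sim\frac{l\,j^{n-2}}{(n-2)!}.$$
So $l$ is bounded independently of $v$ and $k$. For some $l_0$, then,
$$Y_k\subset Y\cap T_k\subset Y_{k+l_0}.$$

The Rees ring of $D_x$ is Noetherian, so the filtration $Y\cap T_k$ is good. Its associated graded module is a finitely generated $K[\xi']$-submodule of $\operatorname{gr}T$. The last display shows that it has rank $\nu$. Thus $\deg_{\xi_0}\chi=\deg\chi$, which means $\chi(dt)\ne0$.

### Step 3: parity

In characteristic zero, a Hermitian matrix over a skew field can be diagonalized by congruence. Apply this to $P$ and clear denominators. We obtain an $r\times m$ matrix $W$ over $D$, independent of the slicing, with
$$WPW^*=\operatorname{diag}(b_1,\dots,b_r),\qquad b_i=b_i^*\ne0 .$$
Since $\sigma(b^*)(\xi)=\sigma(b)(-\xi)$, each $b_i$ has even order.

Make a real linear change of coordinates so that $\chi(dt)\prod_i\sigma(b_i)(dt)\ne0$. Form $A$, $U$ and $\nu$ for this slicing. Then $\nu=\nu_{\rm cov}$, and $b_i$ has degree $\operatorname{ord}b_i$ in $\partial_t$.

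For a nonsingular $r\times r$ matrix $B$ over $A$, put $|B|=\dim_FA^{1\times r}/A^{1\times r}B$. This is additive under products, and the diagonal form shows that $|B^*|=|B|$.

By (7), the last $m-r$ rows of $UP$ vanish. Hence $UPU^*=\operatorname{diag}(P_0,0)$, with $P_0$ nonsingular and $|P_0|=\nu$. Let $B$ consist of the first $r$ columns of $WU^{-1}$. Then $WPW^*=BP_0B^*$, so $B$ is nonsingular and
$$\sum_i\operatorname{ord}b_i=\nu_{\rm cov}+2|B| .$$
Thus $\nu_{\rm cov}$ is even. ∎

## 7. Proof of Theorem D

Linearize $E$ and the nonlinear canonical variables. This gives $P=P^*$ and $\Lambda$ as in §2.1, with coefficients in $\mathcal O$. Reduce them to $K$ and form $\mathfrak a\subset K[\xi]$. Let $Z$ be the set of real covectors at which every element of $\mathfrak a$ vanishes. It is a proper algebraic cone, since $\mathfrak a\ne0$.

**Lorentz invariance.** The connected Lorentz group permutes the finitely many branches. It has no nontrivial finite quotient, so it fixes each one. It therefore acts on $K$ and $D$, and it transforms $P$ by constant invertible matrices. Hence it preserves $\mathfrak a$ and $Z$. Under Lorentz transformations and dilations, a timelike covector has an open orbit. So $Z$ contains no timelike covector.

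From now on $dt\notin Z$. Choose a homogeneous $h\in\mathfrak a$ with $h(dt)=1$.

**Differentials.** Put $\mathfrak m=\mathfrak p\mathcal O_{\mathfrak p}=\mathcal I\mathcal O_{\mathfrak p}$. Linearization identifies modules of Kähler differentials:
$$K\otimes\Omega^1_{\mathcal O/\mathbb R}=D^{1\times m},\qquad\Omega^1_{K/\mathbb R}=D^{1\times m}/D^{1\times m}P .$$
The second identity uses reducedness. In characteristic zero, the maps
$$\mathfrak m/\mathfrak m^2\to K\otimes\Omega^1_{\mathcal O/\mathbb R},\qquad K\otimes_{K'}\Omega^1_{K'/\mathbb R}\to\Omega^1_{K/\mathbb R}\tag{8}$$
are injective, for any intermediate field $K'$ [Ma, §§25–26].

**Part 4.** Let $K'$ be generated by the canonical variables and their spatial derivatives. Injectivity of the second map in (8) says that the linear constraints of §2.3 are exactly the $K$-linear combinations of linearized nonlinear constraints. So the nonlinear count is $\nu_{\rm can}$. Every irreducible factor of $\chi$ divides $h$, so $\chi(dt)\ne0$. Theorem C now applies.

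**Lifting the gauge symmetries.** Choose $R$ over $K$ as in §2.3. Lift a row of $R^*$ to an operator $a$ with coefficients in $\mathcal O_{\mathfrak p}$. Then $a(E)\in\mathfrak m$, and its linearization over $K$ is $aP=0$.

By (8), $a(E)\in\mathfrak m^2=\mathfrak m\mathcal I$. Hence $a(E)=b(E)$ for an operator $b$ with coefficients in $\mathfrak m$. Replacing each row $a$ by $a-b$ gives a lift of $R$ with $R^*E=0$ identically.

**Lifting (2).** Write $G=Q^{-1}G_1$ and $H=H_1Q'^{-1}$, with scalar $Q,Q'\in S$. Lift these operators, keeping the orders of $Q,Q'$ and their leading coefficients $\pm1$ in $\partial_t$. For a suitable $\Delta\notin\mathfrak p$, all coefficients lie in $\mathcal O[1/\Delta]$, and
$$QQ'=G_1PQ'+QRH_1+Y,\tag{9}$$
where $Y$ has coefficients in $\mathcal I[1/\Delta]$.

A prime differential ideal becomes differentially finitely generated after inverting one element outside it [Ko, Ch. IV, §9]. So we may also assume $\mathfrak p[1/\Delta]=\mathcal I[1/\Delta]$.

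**Part 2.** At a generic solution, $Y=0$. Linearizing $R^*E=0$ gives $R^*P=0$. In classes (S) and (S$_c$), the proof of Lemma 2 uses neither analyticity nor compactness, so $Q,Q'$ and their adjoints are invertible on $\mathcal N$. Thus (9) gives (2) on $\mathcal N$, and §4 applies unchanged.

The pull-back of a nonlinear constraint lies in $\mathcal I[1/\Delta]$. Its smeared linearization is therefore a constraint in the sense of (1).

**Part 1.** We use Newton's method in the $t$-adic topology. Choose $s$ bounding the orders of $E,\Lambda,w,\Delta,R,G_1$ and $Y$, and the number of derivatives of $E$ needed to express the coefficients of $Y^*$.

Let $\phi$ be generic, with $e=E[\phi]=O(t^k)$ and $k>4s$. Evaluate the adjoint of (9) at $\phi$. On $\mathcal N^m$ it gives
$$1=PG^*+H^*R^*+(Q'^*)^{-1}Y^*(Q^*)^{-1}.$$
Apply this to $\theta e$. The middle term vanishes, because $R^*(\theta e)=\theta R^*e=0$. The coefficients of $Y^*$ are $O(t^{k-s})$, so the last term lies in $\mathcal N_{2k-2s}^m$. With $v=\rho\, G^*(\theta e)=O(t^{k-s})$, we obtain
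$$e=Pv+O(t^{2k-2s}).$$
Taylor's formula now gives $E[\phi-v]=O(t^{2k-4s})$, and $2k-4s>k$.

The correction does not change $w$, $\Delta$ or the canonical data at $t=0$. Iterating, the orders of the corrections tend to infinity, and the limit is a generic formal solution. Take $k_0=5s+1$.

**Part 3.** If $\phi_0,\phi_1$ are generic solutions with $\phi_1-\phi_0=O(t^{k_0})$, then
$$E[(1-\tau)\phi_0+\tau\phi_1]=O(t^{4s+1}).$$
The iteration fixes solutions. Each Taylor coefficient of its limit is reached in finitely many steps, so it depends smoothly on $\tau$. We obtain a smooth path $\phi_\tau$ of solutions from $\phi_0$ to $\phi_1$ with constant canonical data.

By (5), $P(\theta\,\partial_\tau\phi_\tau)=0$. By (2), $\partial_\tau\phi_\tau=R[\phi_\tau]\epsilon_\tau$ with $\epsilon_\tau=\rho\, H(\theta\,\partial_\tau\phi_\tau)$. ∎

## 8. The hypotheses cannot be dropped

**Characteristic slicings.** Let $L=\dot\phi\,\partial_x\phi-\frac12\mu\phi^2$, which has $R=0$.

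- For $\mu\ne0$ on an interval, in class (S$_c$), the set $C_k$ is given by $p=\partial_x\phi$ and $\phi\in\partial_x^kC_c^\infty$. The algorithm never stops.
- For $\mu=0$ on a circle, $\int p$ is a first-class constraint. It generates a constant shift, which is not a Noether gauge transformation.

In both cases $\nu_{\rm can}=1$ and $\nu_{\rm cov}=2$.

**The closure in Theorem B.** On the two-torus, let $V=\partial_x+\alpha\partial_y$ with $\alpha$ a Liouville number. Take $L=\frac12e^2$, where $e=\dot a-Va_0$. The gauge symmetries are $(a_0,a)=(\dot\epsilon,V\epsilon)$. The nonzero $T^i$ are
$$T^1\cong T^2\cong D/(D\partial_t+DV),$$
so the slicing is non-characteristic.

On solutions $e$ is constant, and $\Omega(\psi,\psi')=e'\int a-e\int a'$. Every static solution with $a_0=0$ and $\int a=0$ is therefore null. It is gauge only if $a\in VC^\infty$, which fails for some such $a$ because $\alpha$ is Liouville.

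**Non-reduced branches.** Cawley's counterexample to Dirac's conjecture [Ca], $L=\dot x\dot z+\frac12yz^2$, has the field equation $z^2=0$. Siegel's Lorentz-invariant chiral boson [Si], $L=\partial_+\phi\,\partial_-\phi+u(\partial_-\phi)^2$, has the equation $(\partial_-\phi)^2=0$. Its branch has one first-class and one second-class constraint, so its Dirac count is $4-2-1=1$. Both branches are non-reduced. By Theorem D, this is the only way a Lorentz-invariant rational Lagrangian can have an odd generic count.
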